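# The maximal number of components of a lemniscate with zeros in a compact set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathscr C_n(K)$ be the largest number of components of $\{|p|<1\}$ among monic polynomials of degree $n$ with all zeros in a compact set $K$. We prove that $\mathscr C_n(K)/n$ converges for every $K$, and we express the limit through Green functions. The limit is $1$ exactly when $K$ has capacity at least $1$. If the capacity exceeds $1$, then $\mathscr C_n(K)=n$ for all large $n$. This proves two conjectures of Ghosh and Ramachandran. We compute the limit for segments and discs, and show that segments maximize it among continua of given capacity. We also obtain error terms for all continua, and show that no general rate of convergence holds for disconnected sets.

## 1. Introduction

Let $K\subset\mathbb C$ be a nonempty compact set with logarithmic capacity $c(K)$. Let $\mathscr P_n(K)$ be the set of monic polynomials of degree $n$ with all zeros in $K$. Write $\mathcal C(p)$ for the number of components of $\Lambda_p=\{|p|<1\}$, and put
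$$\mathscr C_n(K)=\max_{p\in\mathscr P_n(K)}\mathcal C(p),\qquad m(K)=\liminf_{n\to\infty}\frac{\mathscr C_n(K)}n,\qquad M(K)=\limsup_{n\to\infty}\frac{\mathscr C_n(K)}n .$$
Every component contains a zero, so $\mathscr C_n(K)\le n$. Erdős, Herzog and Piranian [3, Problem 6] asked how $\mathscr C_n(K)$ behaves when $c(K)<1$ and when $c(K)=1$.

### Previous results

To my knowledge, the best results are those of Ghosh and Ramachandran [4].

* If $0<c(K)<1$, then $M(K)<1$. The proof gives no explicit bound.
* If $c(K)>1/2$ and $K$ is a closed Jordan domain or a $C^2$ arc, then $m(K)>0$. If $K$ is connected and $c(K)\le1/4$, then $\mathscr C_n(K)=1$.
* If $c(K)>1$, then $\mathscr C_n(K)=n$ for large $n$, provided that $K$ is connected or its equilibrium measure satisfies $\nu(B(z,r))\le Cr^\varepsilon$.
* If $c(K)=1$ and $K$ is a closed $C^2$ Jordan domain, then $M(K)=1$ and $m(K)\ge1/2$. Also $M(K)=1$ for preimages of $[-2,2]$ or $\overline{\mathbb D}$ under a monic polynomial. For preimages of $\overline{\mathbb D}$, one has $\mathscr C_n(K)=n$ infinitely often.

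They conjectured that the extra hypotheses are unnecessary when $c(K)>1$, and that $M(K)=1$ whenever $c(K)=1$. They also asked which features of $K$ determine $m(K)$ and $M(K)$. Regularity hypotheses have since been removed in the companion problem on the minimal *area* of $\Lambda_p$ [5, 10], but those theorems do not count components.

### New results

For a nonpolar compact set $S$, let $g_S$ be its Green function with pole at infinity. For $S\subset K$ put
$$G(S)=\sup_{K\setminus S}g_S,\qquad\text{with } G(K)=0 .$$

**Theorem 1.** *For every compact $K$, the limit $\rho(K)=\lim \mathscr C_n(K)/n$ exists. It equals $1-\theta_K$, where*
$$\theta_K=\min\Big\{1,\ \inf_S\frac{\log^+(1/c(S))}{G(S)}\Big\}.$$
*The infimum is over nonpolar compact $S\subset K$ with $G(S)>0$, and $\inf\emptyset=\infty$.*

**Theorem 2.** *Let $K$ be any compact set.*

(a) *$\rho(K)=1$ if and only if $c(K)\ge1$. If $c(K)>1$, then $\mathscr C_n(K)=n$ for all large $n$.*

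(b) *$\rho(K)>0$ if and only if $\{z\in K:|z-a|>1\}$ is nonpolar for some $a\in K$. This holds whenever $c(K)>1/2$.*

(c) *If $0<c(K)\le1$, then $\rho(K)\ge1-\sqrt{41\log(1/c(K))}$.*

Part (a) proves both conjectures, the second with $m(K)$ in place of $M(K)$.

Define $\sigma(x)=0$ for $0\le x\le1/4$. For $1/4\le x\le1$, let $\sigma(x)$ be the unique solution in $[0,1]$ of
$$\sigma^\sigma(2-\sigma)^{2-\sigma}=1/x .$$
A *continuum* means a connected compact set with more than one point.

**Theorem 3.** *Every continuum with $c(K)\le1$ satisfies*
$$\rho(K)\le\sigma(c(K)),$$
*with equality for segments. A closed disc of radius $r\le1$ has $\rho=\sigma(r^2)$.*

For example, $\rho([-1,1])=0.22005\ldots$. Connectedness is essential. By Theorem 1, the sets $\overline B(0,r)\cup\{R\}$ have capacity $r$, but $\rho\to1$ as $R\to\infty$.

**Theorem 4.**

(a) *If $K$ is a continuum with $c(K)<1$, then $\mathscr C_n(K)=\rho(K)\,n+O_K(\log n)$.*

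(b) *If $K$ is a continuum with $c(K)=1$, then $\mathscr C_n(K)\ge n-12\sqrt{n\log n}$ for all $n$.*

(c) *For every positive sequence $\varepsilon_n\to0$, there is a compact $K$ with $c(K)=1$ such that $\mathscr C_n(K)\le(1-\varepsilon_n)n$ for infinitely many $n$.*

Three ideas come from [4]: taking weak limits of zero distributions, placing a high-order zero at one point, and bounding derivatives at Fekete points. The function $F$ of Section 3 is built from a functional of Mhaskar–Saff type [9, Ch. IV]. Other sources are credited where they are used.

## 2. Preliminaries

Write $U_\mu(z)=\int\log|z-w|\,d\mu(w)$. Let $\nu_S$ be the equilibrium measure of $S$, and define $g_S=U_{\nu_S}-\log c(S)$ on all of $\mathbb C$. "Quasi-everywhere" (q.e.) means outside a polar set. We use the following standard facts [8, 9].

* The function $g_S$ is nonnegative, subharmonic, harmonic off $S$, and zero q.e. on $S$. It vanishes on every continuum contained in $S$.
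* Measures of finite energy do not charge polar sets.
* *Bernstein–Walsh.* If $u$ is subharmonic on $\mathbb C$, $u\le\log|z|+O(1)$ at infinity, and $u\le t$ q.e. on $S$, then $u\le t+g_S$ everywhere.
* *Descent.* If $\mu_n\to\mu$ weakly on a fixed compact set and $z_n\to z$, then $\limsup U_{\mu_n}(z_n)\le U_\mu(z)$.

For nonpolar $S\subset K$, Bernstein–Walsh gives
$$g_K\le g_S\le g_K+G(S).\tag{1}$$
By Fubini's theorem, every finite positive measure $\mu$ with compact support satisfies
$$\int U_\mu\,d\nu_S=\mu(\mathbb C)\log c(S)+\int g_S\,d\mu.\tag{2}$$
In particular, if $q$ is monic of degree $n-1$ and vanishes to order $k$ at $a$, then
$$\int\log|q|\,d\nu_S\ge(n-1)\log c(S)+k\,g_S(a).\tag{3}$$

**Lemma 5.** *Let $\mu$ be as in (2). Suppose that $E$ is compact, $\mu(E)>0$, and $U_\mu\ge t$ on $E$ for some real $t$. Then $E$ is nonpolar and*
$$t\le\mu(\mathbb C)\log c(E)+\int_{\mathbb C\setminus E}g_E\,d\mu .$$

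*Proof.* The potential of $\mu|_{\mathbb C\setminus E}$ is bounded above on $E$, so that of $\mu|_E$ is bounded below on $E$. Thus $\mu|_E$ has finite energy. Hence $E$ is nonpolar and $g_E=0$ $\mu$-a.e. on $E$. Now apply (2) with $S=E$. ∎

Call a zero of $p$ *solitary* if it is simple and its component of $\Lambda_p$ contains no other zero.

**Lemma 6.** *Let $p$ have degree $n$, and let $z_0$ be a simple zero at distance at least $\delta$ from all other zeros. If $\delta|p'(z_0)|>4n$, then $z_0$ is solitary.*

*Proof.* On the circle $|z-z_0|=\delta/(2n)$ we have
$$|p(z)|\ge\frac{\delta}{2n}|p'(z_0)|\Big(1-\frac1{2n}\Big)^{n-1}\ge\frac{\delta|p'(z_0)|}{4n}>1.\qquad∎$$

## 3. An auxiliary convex function

Let $K$ be nonpolar. For $0\le\theta\le1$ define
$$F(\theta)=F_K(\theta)=\sup_S\big\{\log c(S)+\theta\,G(S)\big\},$$
where $S$ runs over the nonpolar compact subsets of $K$. The function $F$ is convex and nondecreasing, with $F(0)=\log c(K)$ and $F(1)\le\log\operatorname{diam}K$. Dilating $K$ by a factor $t$ adds $\log t$ to $F$.

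The next lemma is the key to the case $c(K)=1$.

**Lemma 7.** *$F(\theta)\ge\log c(K)+\theta^2/41$.*

*Proof.* Let $\theta>0$ and $\nu=\nu_K$. By compactness there is a closed disc $\overline B(b,r)$ of least radius among those of $\nu$-measure at least $\theta/14$. Since $\nu$ has no atoms, $r>0$.

For $r'<r$, the disc $\overline B(b,2r')$ is covered by seven closed discs of radius $r'$. Hence $\nu(B(b,2r))\le\theta/2$. The set $S=K\setminus B(b,2r)$ therefore has positive $\nu$-measure and is nonpolar. By (2),
$$\log c(K)-\log c(S)=\int g_S\,d\nu\le\frac\theta2\,G(S).$$

The function $g_S$ is harmonic in $B(b,2r)$. For $r<s<2r$, inequality (1) and Jensen's formula give
$$g_K(b)+G(S)\ge g_S(b)\ge\frac1{2\pi}\int_0^{2\pi}g_K(b+se^{it})\,dt=g_K(b)+\int\log^+\frac{s}{|w-b|}\,d\nu(w).$$
Letting $s\to2r$, we get $G(S)\ge\theta\log2/14$. Consequently
$$F(\theta)-\log c(K)\ge\frac\theta2\,G(S)\ge\frac{\log2}{28}\,\theta^2\ge\frac{\theta^2}{41}.\qquad∎$$

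**Lemma 8.**

(i) *For $0<\theta\le1$, we have $F(\theta)>0$ if and only if $\theta>\theta_K$.*

(ii) *If $c(K)\ge1$, then $\theta_K=0$.*

(iii) *If $\gamma=\log(1/c(K))>0$, then $\theta_K>0$ and*
$$F(\theta)\le\gamma(\theta-\theta_K)\ \text{ on }[0,\theta_K],\qquad F(\theta)\ge\gamma(\theta-\theta_K)\ \text{ on }(\theta_K,1].$$

*Proof.* (i) If $\theta>\theta_K$, some $S$ satisfies $\theta G(S)>\log^+(1/c(S))$, so $F(\theta)>0$. Conversely, suppose $F(\theta)>0$. By Lemma 7, some $S$ satisfies
$$\log c(S)+\theta G(S)>\max\{0,\log c(K)\}.$$
Then $G(S)>0$ and $\theta G(S)>\log^+(1/c(S))$, so $\theta>\theta_K$.

(ii) This follows from (i) and Lemma 7.

(iii) By convexity, $F(\theta)\le-(1-\theta)\gamma+\theta F(1)$, which is negative for small $\theta$. By (i), $\theta_K>0$ and $F(\theta_K)\le0$. If $\theta_K<1$, then $F(\theta_K)=0$ by continuity. Both inequalities now follow by comparing $F$ with the line through $(0,-\gamma)$ and $(\theta_K,0)$, whose slope is at least $\gamma$. ∎

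## 4. Proofs of Theorems 1 and 2

### The upper bound

Along a subsequence, choose $p_n\in\mathscr P_n(K)$ such that $\mathcal C(p_n)/n\to M(K)$ and the normalized zero measures $\mu_n$ converge weakly to a probability measure $\mu$. The set
$$E=\{z\in K:U_\mu(z)\ge0\}$$
is compact, by upper semicontinuity.

Let $L\subset K\setminus E$ be compact. Cover $L$ by open discs $B_1,\dots,B_J$ on whose closures $U_\mu<0$. By descent, all these discs lie in $\Lambda_{p_n}$ for large $n$. Every component contains a zero, so
$$\mathcal C(p_n)\le J+n\,\mu_n\Big(K\setminus\bigcup_iB_i\Big).$$
The set in parentheses is closed, so weak convergence gives $M(K)\le\mu(K\setminus L)$. Exhausting $K\setminus E$ by such sets $L$, we obtain $M(K)\le s:=\mu(E)$.

If $s=0$, there is nothing more to prove. Otherwise Lemma 5 shows that $E$ is nonpolar and
$$0\le\log c(E)+(1-s)G(E)\le F(1-s).$$
By Lemma 8, $1-s\ge\theta_K$. Thus $M(K)\le1-\theta_K$. The argument also shows that $M(K)=0$ when $K$ is polar, so from now on $K$ is nonpolar.

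### The lower bound

We use weighted Fekete points subject to a separation constraint. Finiteness of the energy makes the cost of this constraint negligible, so no regularity is needed.

**Proposition 9.** *If $0\le\theta<1$ and $F(\theta)>0$, then $\mathscr C_n(K)\ge n-\lfloor\theta n\rfloor$ for all large $n$.*

*Proof.* Choose a nonpolar compact $S\subset K$ and $a\in K$ with
$$\beta:=\log c(S)+\theta g_S(a)>0 .$$
Put $\nu=\nu_S$, $k=\lfloor\theta n\rfloor$ and $\delta=e^{-\beta n/2}$. Define $\eta_n\ge0$ by
$$\eta_n^2=n\,(\nu\times\nu)\{|z-w|<2\delta\}.$$
Since $\nu$ has finite energy,
$$\log\frac1{2\delta}\cdot(\nu\times\nu)\{|z-w|<2\delta\}\le\iint_{|z-w|<2\delta}\log\frac1{|z-w|}\,d\nu\,d\nu\longrightarrow0 .$$
Hence $\eta_n\to0$.

Let $W$ be a union of at most $n$ open discs of radius $\delta$. Partition $W$ into at most $n$ Borel sets $A_i$, each inside one disc. By Cauchy–Schwarz,
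$$\nu(W)^2\le n\sum_i\nu(A_i)^2\le\eta_n^2.\tag{4}$$

Call $(z_1,\dots,z_{n-k})\in S^{n-k}$ *admissible* if the points $a,z_1,\dots,z_{n-k}$ have mutual distances at least $\delta$. The admissible tuples form a compact set. Once $\eta_n<1$ this set is nonempty, because (4) lets us choose the points one at a time. Choose an admissible tuple that maximizes
$$V=\prod_{i<j}|z_i-z_j|\ \prod_i|z_i-a|^k,\tag{5}$$
and set
$$p(z)=(z-a)^k\prod_{i=1}^{n-k}(z-z_i),\qquad q_j(z)=\frac{p(z)}{z-z_j}.\tag{6}$$

Let $W_j$ be the union of the open $\delta$-discs around $a$ and around the $z_i$ with $i\ne j$. Replacing $z_j$ by any $z\in S\setminus W_j$ keeps the tuple admissible. Therefore
$$|q_j(z)|\le|q_j(z_j)|=|p'(z_j)|\qquad(z\in S\setminus W_j).$$
With $\ell=\log^+\operatorname{diam}K$, the function $\ell n-\log|q_j|$ is nonnegative on $K$. By (4) and (3),
$$(1-\eta_n)\big(\ell n-\log|p'(z_j)|\big)\le\int(\ell n-\log|q_j|)\,d\nu\le(\ell-\beta)n+O(1).$$
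Thus $\log|p'(z_j)|\ge\beta n-o(n)$, uniformly in $j$. For large $n$ this gives $\delta|p'(z_j)|>4n$. By Lemma 6, all $n-k$ zeros $z_j$ are solitary. ∎

Proposition 9 and Lemma 8(i) give $m(K)\ge1-\theta_K$. This proves Theorem 1. ∎

### Proof of Theorem 2

(a) The first assertion follows from Lemma 8(ii) and (iii). The second is Proposition 9 with $\theta=0$.

(b) By Lemma 8(i), $\rho(K)>0$ if and only if $F(1)>0$. If $F(1)>0$, then $U_{\nu_S}(a)>0$ for some $S\subset K$ and $a\in K$. So $\nu_S$ charges $\{z\in K:|z-a|>1\}$, and this set is nonpolar. Conversely, a nonpolar compact subset $S$ of this set has $U_{\nu_S}(a)>0$, so $F(1)>0$.

If $c(K)>1/2$, then $\operatorname{supp}\nu_K$ has diameter at least $2c(K)>1$ by [8, Theorem 5.3.4]. Take for $a$ an endpoint of a diameter. Every neighbourhood of the other endpoint has positive $\nu_K$-measure, so the criterion holds.

(c) This follows from Lemmas 7 and 8(i). ∎

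## 5. Proof of Theorem 3

The main step is a Remez-type inequality in terms of capacity. Inequalities of this kind for subsets of an interval or a circle are due to Andrievskii; see [1, §3.1]. We need one for an arbitrary continuum. The proof is in the spirit of the theory of mean univalent functions [6].

**Proposition 10.** *Let $K$ be a continuum, let $S\subset K$ be compact and nonpolar, and let $a\in K\setminus S$. Then*
$$c(K)\ge c(S)\cosh^2\big(g_S(a)/2\big).$$

*Proof.* Put $r=c(S)$ and $R=re^{g_S(a)}=\exp U_{\nu_S}(a)$. Let $\Omega$ be the component of $\widehat{\mathbb C}\setminus K$ containing $\infty$. It is simply connected.

Fix $w_0\in K$. For $w\in K$, let $\lambda(z,w)$ be the branch of $\log\frac{z-w}{z-w_0}$ on $\Omega$ that vanishes at $\infty$. For a probability measure $\mu$ on $K$ put
$$f_\mu(z)=(z-w_0)\exp\int\lambda(z,w)\,d\mu(w).$$
The function $f=f_{\nu_S}$ satisfies $f(z)=z+O(1)$ at infinity, and $|f|=re^{g_S}>r$ on $\Omega$.

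We claim that $f$ omits a value of modulus $t$ for each $0<t<R$. Choose $P_d\in\mathscr P_d(S)$ whose normalized zero measures $\mu_d$ converge weakly to $\nu_S$, and write $f_d=f_{\mu_d}$. Then $f_d^{\,d}=P_d$, and $f_d\to f$ locally uniformly on $\Omega\setminus\{\infty\}$. Since $a\notin S$, we also have $|P_d(a)|^{1/d}\to R$.

The set $K$ is connected and contains both $a$ and a zero of $P_d$. So for large $d$ there is $\zeta_d\in K$ with $|P_d(\zeta_d)|=t^d$. If $f_d$ took all the $d$-th roots of $P_d(\zeta_d)$ as values on $\Omega$, then $P_d-P_d(\zeta_d)$ would have $d$ distinct zeros in $\Omega$ and another at $\zeta_d$. This is impossible. Hence $f_d$ omits a value of modulus $t$. Passing to a subsequence along which these values converge, Hurwitz's theorem proves the claim.

The compact set $X=\widehat{\mathbb C}\setminus f(\Omega)$ thus contains $\overline B(0,r)$ and meets every circle $|w|=t$ with $t\le R$. By subordination, $c(X)\le c(K)$ [8, Theorem 5.2.3].

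Circular symmetrization does not increase capacity. This is the Pólya–Szegő theorem on the inner radius [6, Ch. 4], applied after the inversion $w\mapsto1/w$. The circular symmetrization of $X$ about the positive axis contains $\overline B(0,r)\cup[0,R]$. The map $w+r^2/w$ takes the exterior of this last set onto the exterior of $[-2r,R+r^2/R]$. Therefore
$$c(K)\ge\frac{(R+r)^2}{4R}=c(S)\cosh^2\big(g_S(a)/2\big).\qquad∎$$

Define
$$H(\theta)=\sup_{g\ge0}\{\theta g-2\log\cosh(g/2)\}=(1+\theta)\log(1+\theta)+(1-\theta)\log(1-\theta).$$
The function $H$ increases from $0$ to $\log4$ on $[0,1]$, and $H(1-\sigma(x))=\log(1/x)$ for $1/4\le x\le1$. By Proposition 10, every continuum satisfies
$$F_K(\theta)\le\log c(K)+H(\theta).\tag{7}$$
Lemma 8(i) now gives $\rho(K)\le\sigma(c(K))$.

**Segments.** Let $K=[0,4]$, $0<\theta<1$ and $J=[4\theta^2,4]$. Then $c(J)=1-\theta^2$ and $g_J(0)=\log\frac{1+\theta}{1-\theta}$, so
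$$\log c(J)+\theta g_J(0)=H(\theta).$$
By scaling, (7) is an equality on $(0,1)$ for every segment. Hence $\rho(K)=\sigma(c(K))$ for segments of capacity at most $1$.

**Discs.** We use a classical measure from the theory of incomplete polynomials (see [9], and [7] for the circle):
$$d\mu=\theta\,\delta_0+\frac1{\pi x}\sqrt{\frac{x-4\theta^2}{4-x}}\;\mathbf 1_J(x)\,dx,\qquad \int\frac{d\mu(x)}{z-x}=\frac1z\sqrt{\frac{z-4\theta^2}{z-4}} .$$
The identity follows by comparing the residues at $0$ and the jumps across $J$. Its behaviour at infinity shows that $\mu$ has mass $1$.

The right side is positive on $(0,4\theta^2)$ and has purely imaginary boundary values on $J$. So $U_\mu$ increases on $(0,4\theta^2)$ and is constant on $J$. By (2) with $S=J$, this constant is $H(\theta)$.

The map $x(z)=2-z-1/z$ sends the unit circle onto $[0,4]$, and $|x(z)-x(w)|=|z-w|\,|z-\bar w|$ on the circle. Let $\tilde\mu$ be the conjugation-invariant lift of $\mu$. It has an atom of mass $\theta$ at $1$, and the rest of its mass lies on the arc $A=x^{-1}(J)$. On the circle, $U_{\tilde\mu}=\frac12U_\mu\circ x$. Hence $U_{\tilde\mu}\le H(\theta)/2$ on $\overline{\mathbb D}$, with equality on $A$.

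By (2), every nonpolar compact $S\subset\overline{\mathbb D}$ satisfies
$$\log c(S)+\theta g_S(1)\le\int U_{\tilde\mu}\,d\nu_S\le H(\theta)/2,$$
with equality for $S=A$. By rotation and the maximum principle, the same bound holds with $1$ replaced by any point of $\overline{\mathbb D}$. So a disc of radius $r$ has $F(\theta)=\log r+H(\theta)/2$ on $(0,1)$. Lemma 8(i) gives $\rho=\sigma(r^2)$. ∎

## 6. Error terms for continua

Let $K$ be a continuum. Write $c=c(K)$, $\gamma=\log(1/c)$ and $\rho=\rho(K)$. Koebe's growth theorem, applied to the exterior conformal map, gives $\operatorname{dist}(z,K)\ge4c\sinh^2(g_K(z)/2)$. Hence
$$g_K(z)\le\sqrt{\operatorname{dist}(z,K)/c}.\tag{8}$$

### The lower bounds in Theorem 4(a) and (b)

We claim that for $1\le k\le n$,
$$nF(k/n)>\log(11n^3)\quad\Longrightarrow\quad\mathscr C_n(K)\ge n-k+1.\tag{9}$$

Choose $S\subset K$ and $a\in K$ with $n\log c(S)+kg_S(a)>\log(11n^3)$. Maximize (5) over all of $K^{n-k}$, and define $p$ and $q_j$ by (6). Then $|p'(z_j)|=\max_K|q_j|$. Since $c(S)\le c$, inequality (3) gives
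$$|p'(z_j)|>11n^3/c .$$

By Bernstein–Walsh and (8), $|q_j|\le e|q_j(z_j)|$ on $B(z_j,c/n^2)$. By the Schwarz lemma, the zeros of $q_j$ are at distance at least $\delta=c/(en^2)$ from $z_j$. Since $11/e>4$, Lemma 6 shows that every $z_j$ is solitary. The zero $a$ supplies one more component, which proves (9).

The conclusion of (9) is trivial for $k>n$. If $c<1$, take $k=\lfloor\theta_Kn+\gamma^{-1}\log(11n^3)\rfloor+1$. Then Lemma 8(iii) gives
$$\mathscr C_n(K)\ge\rho n-\gamma^{-1}\log(11n^3).$$

If $c=1$, take $k=\lfloor\sqrt{41n\log(11n^3)}\rfloor+1$. Then Lemma 7 gives
$$\mathscr C_n(K)\ge n-\sqrt{41n\log(11n^3)}.$$
For $n>200$ the square root is at most $12\sqrt{n\log n}$. For $n\le200$ the assertion of (b) is trivial. This proves (b).

### The upper bound in Theorem 4(a)

We use Beurling's inequality [2, pp. 95–96] in the following form. Let $u$ be subharmonic in $\mathbb D$ with $0\le u\le b$. Suppose that $u$ vanishes somewhere on $|w|=t$ for each $t$ in a measurable set $I\subset(0,1)$. Then
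$$u(0)\le C_0\,b\exp\Big(-\frac12\int_I\frac{dt}t\Big),$$
where $C_0\ge1$ is an absolute constant. In particular, if $(0,1)\setminus I$ has length at most $\varepsilon$, then $u(0)\le C_0b\sqrt\varepsilon$.

Let $c<1$, and let $p\in\mathscr P_n(K)$ have $\mathcal C(p)\ge2$. Let $N_d$ be the number of components of $\Lambda_p$ containing exactly $d$ zeros, counted with multiplicity. For an integer $D\ge2$ put
$$Y_D=N_1+\frac12\sum_{d=2}^DdN_d,\qquad A=2C_0\Big(1+\frac2{\gamma\sqrt c}\Big),\qquad T=2\log n+2D\log(2A).$$
We shall prove that
$$Y_D\le\rho n+1+2T/\gamma.\tag{10}$$
Since $Y_D\le n$, we may assume $T\le\gamma n/2$.

Let $S=\{z\in K:|p(z)|\ge e^{-T}\}$ and $G=G(S)$. Every neighbourhood of a point of $K$ contains a subcontinuum of $K$ through that point. So each point of $K$ with $|p|>e^{-T}$ lies in a continuum contained in $S$. Such points exist, because $K$ is connected and meets two components of $\Lambda_p$. Hence $S$ is nonpolar, and $g_S=0$ at all these points.

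By (2),
$$-T\le n\log c(S)+\sum_{p(z)=0}g_S(z).\tag{11}$$
The zeros lie in $K\setminus S$, so each term of the sum is at most $G$. It follows that $G\ge\gamma-T/n\ge\gamma/2$. Every point of $\Lambda_p$ is within distance $1$ of $K$. So (1) and (8) give
$$g_S\le G+c^{-1/2}\le\frac{AG}{2C_0}\quad\text{on }\Lambda_p .$$

Let $z_0$ be a zero in a component $W$ containing $d$ zeros. The domain $W$ is simply connected. Let $\phi:\mathbb D\to W$ be conformal with $\phi(0)=z_0$. Then $p\circ\phi$ is a Blaschke product with zeros $b_1,\dots,b_d$, and so
$$|p(\phi(w))|\ge\prod_{i=1}^d\big|t-|b_i|\big|\qquad(|w|=t).$$
The set of real $t$ where this product is at most $e^{-T}$ has capacity at most $e^{-T/d}$. Its length is therefore at most $4e^{-T/d}$ [8, Theorem 5.3.2].

The continuum $K$ contains $z_0$ and a point outside $W$, so it meets every curve $\phi(\{|w|=t\})$. For $t$ outside the exceptional set, $g_S$ vanishes at the intersection points. Beurling's inequality, applied to $g_S\circ\phi$, gives
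$$g_S(z_0)\le AG\,e^{-T/(2d)}.$$
This is at most $G/n$ if $d=1$, and at most $G/2$ if $2\le d\le D$. Hence (11) yields
$$-T\le n\log c(S)+(n+1-Y_D)\,G .$$

If $Y_D\le\rho n+1$, then (10) holds. Otherwise $\theta=(n+1-Y_D)/n$ lies in $(0,\theta_K)$, and Lemma 8(iii) gives
$$-T\le nF(\theta)\le\gamma(\rho n+1-Y_D).$$
This proves (10).

Finally we average over $D$. Since $\sum_{D\ge d}\frac2{D(D+1)}=\frac2d$, we have
$$\mathcal C(p)=\sum_{d\ge1}N_d=\sum_{D\ge2}\frac{2\,Y_D}{D(D+1)} .$$
Use (10) for $D\le n$, and $Y_D\le n$ for $D>n$. This gives
$$\mathcal C(p)\le\rho n+O_K\Big(\log n+\sum_{D\le n}\frac1D\Big)=\rho n+O_K(\log n),$$
which completes the proof of (a). ∎

## 7. Proof of Theorem 4(c)

We build $K$ from sets consisting of $N$ tiny pieces. These pieces are too small to hold about $3N/2$ solitary zeros in degree $3N/2$.

**Lemma 11.** *Let $r>1$, and let $Q$ be monic of degree $d$ with no critical value of modulus $r^d$. For multiples $N$ of $2d$ put*
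$$Q_N=Q^{N/d}-r^N,\qquad L_N=\{|Q_N|\le2r^{N/8}\}.$$
*Then*
$$\limsup_{N\to\infty}\frac{\mathscr C_{3N/2}(L_N)}{3N/2}<1 .$$

*Proof.* The zeros $x_1,\dots,x_N$ of $Q_N$ lie on $\Gamma=\{|Q|=r^d\}$. The measures $\frac1N\sum\delta_{x_i}$ converge weakly to the probability measure $\nu$ obtained by pulling back arclength under $Q$ and normalizing. It satisfies $U_\nu=\log r$ on $\Gamma$.

If $z\in L_N$, then $Q(z)/r^d$ is within $O(r^{-7N/8})$ of an $(N/d)$-th root of unity. The local inverses of $Q$ are uniformly Lipschitz near the circle $|w|=r^d$. So for large $N$ the set $L_N$ is covered by the discs
$$B_i=\overline B(x_i,Cr^{-7N/8}),$$
where $C$ does not depend on $N$.

Suppose the lemma fails. Then, along a subsequence, there are $p_N\in\mathscr P_{3N/2}(L_N)$ with $3N/2-o(N)$ components. All but $o(N)$ of the zeros of $p_N$ are then solitary. We may assume that $\frac1N\sum_{p_N(z)=0}\delta_z$ converges weakly to a measure $\mu$. It has mass $3/2$ and is supported on $\Gamma$. Put
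$$E=\{z\in\Gamma:U_\mu(z)\ge\tfrac74\log r\}.$$

Suppose some $B_i$ contains two solitary zeros $u$ and $v$. Then $|p_N(w)|\ge1$ at some point $w$ of the segment $[u,v]$. The polynomial $\tilde p_N=p_N/((z-u)(z-v))$ therefore satisfies
$$\frac1N\log|\tilde p_N(w)|\ge\frac74\log r-o(1).$$
Removing two zeros does not change the limit $\mu$. By descent, such discs can accumulate only on $E$ as $N\to\infty$.

Let $\varphi\ge0$ be continuous, with compact support disjoint from $E$. For large $N$, every $B_i$ that meets $\operatorname{supp}\varphi$ contains at most one solitary zero. Hence $\int\varphi\,d\mu\le\int\varphi\,d\nu$. Thus $\mu\le\nu$ off $E$, and in particular $\mu(E)\ge1/2$. Lemma 5 and (2) now give
$$\frac74\log r\le\frac32\log c(E)+\int g_E\,d\nu\le\frac32\int U_\nu\,d\nu_E=\frac32\log r,$$
a contradiction. ∎

Put $r_j=2^{8^{-j}}$. We construct monic polynomials $P_j$ of degree $d_j$ with no critical value of modulus $r_j^{d_j}$, and set
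$$K_j=\{|P_j|\le2r_j^{d_j}\}.$$
Start with $P_0(z)=z$. Given $P_j$, apply Lemma 11 with $Q=P_j$ and $r=r_j$. Take $P_{j+1}=Q_N$, so that $d_{j+1}=N$ and $K_{j+1}=L_N$. If $N$ is large enough, the following three statements hold.

1. With $n=3N/2$, we have $\mathscr C_n(K_{j+1})\le(1-\varepsilon_n)n$. This follows from Lemma 11, because $\varepsilon_n\to0$.
2. $P_{j+1}$ has no critical value of modulus $r_{j+1}^N$. Indeed, its critical values have the form $v^{N/d_j}-r_j^N$, where $v$ is $0$ or a critical value of $P_j$. Since $|v|\ne r_j^{d_j}$, they have modulus at least $r_j^N/2>r_{j+1}^N$.
3. $K_{j+1}\subset K_j$. Indeed, on $K_{j+1}$ we have $|P_j|^{N/d_j}\le3r_j^N$, so $|P_j|\le\sqrt3\,r_j^{d_j}$.

Let $K=\bigcap_jK_j$. Capacity is continuous along decreasing sequences of compact sets, so
$$c(K)=\lim_{j\to\infty}2^{1/d_j}r_j=1 .$$
For every $n=3d_{j+1}/2$ we have $\mathscr C_n(K)\le\mathscr C_n(K_{j+1})\le(1-\varepsilon_n)n$. This proves Theorem 4(c). ∎

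## References

1. V. V. Andrievskii, *Constructive function theory on sets of the complex plane through potential theory and geometric function theory*, Surv. Approx. Theory 2 (2006); arXiv:math/0601680.
2. A. Beurling, *Études sur un problème de majoration*, Thesis, Uppsala, 1933.
3. P. Erdős, F. Herzog and G. Piranian, *Metric properties of polynomials*, J. Analyse Math. 6 (1958), 125–148.
4. S. Ghosh and K. Ramachandran, *Number of components of polynomial lemniscates: a problem of Erdős, Herzog, and Piranian*, J. Math. Anal. Appl. (2024); arXiv:2312.13673.
5. S. Ghosh and K. Ramachandran, *A note on the Erdős minimal area problem*, arXiv:2604.03036.
6. W. K. Hayman, *Multivalent Functions*, 2nd ed., Cambridge University Press, 1994.
7. M. Lachance, E. B. Saff and R. S. Varga, *Inequalities for polynomials with a prescribed zero*, Math. Z. 168 (1979), 105–116.
8. T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
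9. E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields*, Springer, 1997.
10. I. Tzachristas, *A solution to the Erdős Problem #1040*, arXiv:2609.06050.
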